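\documentclass[12pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[a4paper,body={16cm,23.7cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{Allocating riparian water rights: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of Mart\'{\i}nez and Moreno-Ternero, \textit{scale invariance}, \textit{upstream invariance} and \textit{downstream impartiality} single out the rules under which each agent along a river keeps a fixed share of her inflow and divides the rest equally among the agents below her. We give a short proof, which levels the inflows one at a time from the mouth upwards and involves no computation. It needs only the weakest form of downstream impartiality, and it closes a gap in the original argument. The four other characterizations by those authors follow in a few lines each. The same proof also describes the rules that remain when scale invariance is dropped.
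\end{abstract}

\section{Introduction}

Countries that share a river must settle who may use its water, and water moves in only one direction. A large literature following \citet{AS2002} treats this as a problem of distributing welfare. \citet{MM2024} ask instead how to distribute the rights to the water itself, using only the location and the inflow of each agent.\footnote{The journal version is \citet{MM2025}. Theorem numbers, and all our remarks on the original proof, refer to the arXiv version. We have not been able to consult the proofs in the journal version.}

Their analysis rests on three axioms. \textit{Scale invariance} makes the unit of measurement irrelevant. \textit{Upstream invariance} shields an agent from changes in the inflows below her. \textit{Downstream impartiality} asks that a change in one inflow have the same effect on downstream agents whose inflows are equal. Their central theorem identifies all the rules with these properties: each agent keeps a fixed share of her inflow, and the remainder is divided equally downstream. Every other characterization in their paper is deduced from this one. The theorem is restated in \citet{MM2026a}, and we know of no proof by other authors.

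The purpose of this note is to prove that theorem simply. The original proof fills an empty river from the top. At each stage it recomputes the whole allocation, introduces an unknown coefficient function, and rescales the profile to argue that the function is constant. We work in the opposite direction. We read the candidate rule off the profiles with a single unit of water, and consider the first agent for whom it might differ from the given rule. We then set all inflows equal to hers, one at a time, starting at the mouth. No step changes her discrepancy, which therefore depends on her own inflow alone. But her discrepancy is zero when nobody else has any water, so it is always zero.

Two ingredients are borrowed. Comparing two rules by showing that their differences are equal across a group, and add up to zero, is the device of \citet{Myerson1977}; see also \citet{Brink2001}. Recovering the shares from unit profiles is done by \citet{MM2024} when they deduce their corollaries. What we add is the levelling step.

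The new route has two further benefits. First, the original argument takes for granted that the share an agent keeps does not depend on the inflows above her. This is true, but it does not follow from the instances of the axioms used there (Example \ref{ex:gap}). Levelling proves it. Second, scale invariance enters only in our last line, so the same proof characterizes the rules that satisfy the other two axioms.

Section 2 sets up the model. Section 3 states the main results, and Section 4 treats partial transfers and the role of scale invariance. Section 5 compares the two arguments. The proofs, which rely on no earlier result, are in the Appendix.

\section{The model}

The model, the rules and the axioms are those of \citet{MM2024}. The \textbf{agents} $N=\{1,\dots,n\}$, $n\ge2$, are numbered from the top of the river to its mouth. A \textbf{profile} $e\in\mathbb{R}^n_+$ lists their inflows. We write $u^k$ for the $k$th unit vector and $\one$ for $(1,\dots,1)$. A \textbf{rule} is a map $R:\mathbb{R}^n_+\to\mathbb{R}^n_+$ that wastes no water and sends none upstream: at every profile,
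$$
\sum_{j\in N}R_j(e)=\sum_{j\in N}e_j
\qquad\text{and}\qquad
\sum_{j\le k}R_j(e)\le\sum_{j\le k}e_j\quad\text{for all }k<n.
$$

Given shares $\alpha\in[0,1]^{n-1}\times\{1\}$, define
\begin{equation}\label{eq:alpha}
R^\alpha_k(e)=\alpha_ke_k+\sum_{j<k}\frac{(1-\alpha_j)e_j}{n-j}\qquad(k\in N).
\end{equation}
Thus agent $j$ keeps $\alpha_je_j$, and the rest of $e_j$ goes in equal parts to the $n-j$ agents below her. The following special cases are obtained by specifying $\alpha_k$ for all $k<n$.

\medskip\noindent\textbf{No-transfer rule}. $\alpha_k=1$, so that $R^{NT}(e)=e$.

\medskip\noindent\textbf{Egalitarian full-transfer rule}. $\alpha_k=0$. This rule is denoted $R^{EFT}$.

\medskip\noindent\textbf{Shapley rule}. $\alpha_k=\frac{1}{n-k+1}$, so that $R^{Sh}_k(e)=\sum_{j\le k}\frac{e_j}{n-j+1}$.

\medskip\noindent\textbf{Compromise rules}. $\alpha_k=\lambda$ for a common $\lambda\in[0,1]$. This gives $\lambda R^{NT}+(1-\lambda)R^{EFT}$.

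\medskip
We call the next three properties the \textit{structural axioms}.

\medskip\noindent\textbf{Scale invariance}. $R(te)=tR(e)$ for every profile $e$ and every $t\ge0$.

\medskip\noindent\textbf{Upstream invariance}. If $e$ and $e'$ differ only in coordinate $i$, then $R_k(e')=R_k(e)$ for all $k<i$.

\medskip\noindent\textbf{Downstream impartiality}. If $e$ and $e'$ differ only in coordinate $i$, and $e_{i+1}=\dots=e_n$, then $R_k(e')-R_k(e)$ is the same for all $k>i$.

\medskip
The original statements speak of an increase in $e_i$. As the conclusions are symmetric in $e$ and $e'$, this makes no difference. Downstream impartiality also has two stronger forms. One applies to any two downstream agents with equal inflows, whatever the other inflows are \citep[as in][]{MM2026a}. The other applies to all downstream agents without condition. We assume only the form displayed above, and the rules we obtain satisfy the unconditional form. Hence every result below holds for all three.

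Three more axioms serve to select among the rules $R^\alpha$. If some agent other than $n$ has a positive inflow at $e$, the first such agent is the \textit{source} $s(e)$.

\medskip\noindent\textbf{Balance}. $R_k(tu^k)=\frac{1}{n-k}\sum_{j>k}R_j(tu^k)$ for all $k<n$ and $t>0$.

\medskip\noindent\textbf{Equal treatment of equal source inflows}. If $e$ and $e'$ have sources and $e_{s(e)}=e'_{s(e')}$, then $R_{s(e)}(e)=R_{s(e')}(e')$.

\medskip\noindent\textbf{Order preservation}. $R_i(e)\ge R_j(e)$ whenever $i<j$ and $e_i\ge e_j$.

\section{The main results}

Theorems \ref{th:sh}--\ref{th:partial} are due to \citet{MM2024}, and we keep their numbering. The first three each add one axiom to the structural ones.

\begin{theorem}\label{th:sh}
The rules satisfying the structural axioms and balance reduce to exactly one, the Shapley rule.
\end{theorem}

\begin{theorem}\label{th:comp}
The rules satisfying the structural axioms and equal treatment of equal source inflows are exactly the compromise rules.
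\end{theorem}

\begin{theorem}\label{th:nt}
The rules satisfying the structural axioms and order preservation reduce to exactly one, the no-transfer rule.
\end{theorem}

All three are consequences of the central theorem, whose proof is the point of this note.

\begin{theorem}\label{th:main}
The rules satisfying scale invariance, upstream invariance and downstream impartiality are exactly the rules $R^\alpha$ with $\alpha\in[0,1]^{n-1}\times\{1\}$.
\end{theorem}

A small case shows how the proof works.

\begin{example}
Let $n=4$, and let $D$ be the difference between two rules that satisfy the structural axioms and agree for agents $1$ and $2$. Then $D_3+D_4=0$ everywhere. Consider the two chains
\begin{align*}
(7,2,5,9)&\to(7,2,5,5)\to(7,5,5,5)\to(5,5,5,5),\\
(0,0,5,0)&\to(0,0,5,5)\to(0,5,5,5)\to(5,5,5,5).
\end{align*}
In each chain, the first step leaves $D_3$ unchanged by upstream invariance. Each later step moves $D_3$ and $D_4$ by the same amount, by downstream impartiality, and so moves neither. Hence $D_3(7,2,5,9)=D_3(0,0,5,0)=5D_3(u^3)$.
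\end{example}

\section{Further results}

\citet{MM2024} study a second one-parameter family, together with an axiom that selects it.

\medskip\noindent\textbf{Partial compromise rules}. These are the rules $R^\alpha$ with $1-\alpha_k=(1-\delta)\frac{n-k}{n-1}$ for all $k$, where $\delta\in[0,1]$. They are the convex combinations of the no-transfer rule ($\delta=1$) and the \textit{egalitarian partial-transfer rule} ($\delta=0$).

\medskip\noindent\textbf{Equal treatment of equal upstream total inflow}. For each $k\in N$, the amount $R_k(e)$ depends only on $e_k$ and $\sum_{j<k}e_j$.

\begin{theorem}\label{th:partial}
The rules satisfying the structural axioms and equal treatment of equal upstream total inflow are exactly the partial compromise rules.
\end{theorem}

We now drop scale invariance. Call $f=(f_1,\dots,f_n)$ a \textit{retention scheme} if $0\le f_k(t)\le t$ and $f_n(t)=t$ for all $k\in N$ and $t\ge0$. No regularity is required of these functions. Define
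$$
R^f_k(e)=f_k(e_k)+\sum_{j<k}\frac{e_j-f_j(e_j)}{n-j}\qquad(k\in N).
$$

\begin{theorem}\label{th:f}
The rules satisfying upstream invariance and downstream impartiality are exactly the rules $R^f$, where $f$ is a retention scheme.
\end{theorem}

This tells us where scale invariance is needed.

\begin{theorem}\label{th:red}
Scale invariance can be omitted from Theorems \ref{th:sh} and \ref{th:nt} and, if $n\ge3$, from Theorem \ref{th:partial}. It cannot be omitted from Theorem \ref{th:comp}.
\end{theorem}

The assertion about Theorem \ref{th:sh} is known: \citet[Proposition 1]{MM2026a} state it and attribute it to \citet{MM2025}. Theorem \ref{th:f} has a counterpart for a different model and different axioms in \citet[Theorem 2]{MM2026b}, where removing scale invariance likewise replaces a fixed share by an arbitrary function.

\section{Discussion}

The proof of Theorem \ref{th:main} in \citet{MM2024} passes through the profiles $(e_1,\dots,e_i,0,\dots,0)$, and so invokes downstream impartiality only when all downstream inflows are zero. At the second stage, it writes the award of agent $2$ as $\alpha_2(e_2)e_2+\frac{(1-\alpha_1)e_1}{n-1}$ and concludes from scale invariance that $\alpha_2$ is constant. Nothing up to that point prevents the coefficient from depending on $e_1$ as well, in which case scale invariance only makes it a function of $e_1/e_2$. The next example shows that those instances of the axiom cannot suffice.

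\begin{example}\label{ex:gap}
For $n=3$, let
$$
R(e)=\bigl(e_1,\ \min\{e_1,e_2\},\ e_2+e_3-\min\{e_1,e_2\}\bigr).
$$
This rule is scale invariant and upstream invariant. It meets downstream impartiality whenever the downstream inflows are zero, because $R(e_1,0,0)=(e_1,0,0)$ and the axiom is vacuous for $i\ge2$. Yet it is not linear, since $R(1,1,0)=(1,1,0)$ while $R(u^1)+R(u^2)=(1,0,1)$. The violation of downstream impartiality appears only with positive downstream inflows: $R(0,1,1)=(0,0,2)$ and $R(1,1,1)=(1,1,1)$.
\end{example}

This is why we level the river at the inflow of the agent under study, and not at zero. That choice keeps her own inflow fixed. Starting at the mouth then guarantees that, whenever an inflow is changed, all the inflows below it are already equal, so that downstream impartiality applies.

\section*{Appendix. Proof of the results}

Theorem \ref{th:main} comes first, as the other proofs build on it.

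\subsection*{Proof of Theorem \ref{th:main}}

\begin{proof}
The map $R^\alpha$ splits each inflow into non-negative parts among its owner and the agents below her, so it is a rule. It is linear, hence scale invariant. By \eqref{eq:alpha}, changing $e_i$ by $h$ has no effect on any $k<i$ and gives $(1-\alpha_i)h/(n-i)$ to every $k>i$. So the other two axioms hold.

Conversely, let $R$ satisfy the three axioms and put $\alpha_k=R_k(u^k)$. By the definition of a rule, $\alpha_k\in[0,1]$ and $\alpha_n=1$. The axioms are linear equations in $R$, so $D=R-R^\alpha$ satisfies them too. Moreover, $\sum_jD_j\equiv0$ and $D_k(u^k)=0$ for all $k$. We show by induction that $D_k\equiv0$. Assume $D_j\equiv0$ for all $j<k$ (no assumption if $k=1$), so that
\begin{equation}\label{eq:sum}
D_k+\dots+D_n\equiv0.
\end{equation}

Take any profile $e$, let $t=e_k$, and reset the inflows to $t$ one at a time, in the order $i=n,n-1,\dots,1$. No step changes $D_k$. For $i>k$, this is \emph{upstream invariance}. For $i=k$, the profile stays the same. For $i<k$, all inflows below $i$ already equal $t$, so by \emph{downstream impartiality} $D_k,\dots,D_n$ change by a common amount, which is zero by \eqref{eq:sum}.

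Thus $D_k(e)=D_k(t\one)$ for every profile with $e_k=t$. As $tu^k$ is such a profile,
\begin{equation}\label{eq:own}
D_k(e)=D_k(tu^k).
\end{equation}
By \emph{scale invariance}, the right-hand side is $tD_k(u^k)=0$.
\end{proof}

In the next four proofs, Theorem \ref{th:main} leaves us only to decide which rules $R^\alpha$ satisfy the additional axiom.

\subsection*{Proof of Theorem \ref{th:sh}}

\begin{proof}
For $R^\alpha$, balance reads $\alpha_k=\frac{1-\alpha_k}{n-k}$ for all $k<n$, that is, $\alpha_k=\frac{1}{n-k+1}$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:comp}}

\begin{proof}
Under $R^\alpha$, a source $s$ receives $\alpha_se_s$, and each $s<n$ is the source of $u^s$. So the axiom holds exactly when $\alpha_1=\dots=\alpha_{n-1}$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:nt}}

\begin{proof}
The no-transfer rule clearly preserves order. If $R^\alpha$ does, then $R^\alpha_k(\one)\le R^\alpha_1(\one)\le1$ for all $k$. These $n$ awards add up to $n$, so each equals $1$. If some share were below $1$, the first agent $k$ with $\alpha_k<1$ would receive $R^\alpha_k(\one)=\alpha_k<1$, a contradiction.
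\end{proof}

\subsection*{Proof of Theorem \ref{th:partial}}

\begin{proof}
The axiom forces $R^\alpha_n(u^j)=\frac{1-\alpha_j}{n-j}$ to be the same for all $j<n$. This is the definition of the partial compromise rule with $\delta=\alpha_1$. Conversely, that rule gives agent $k$ the amount $\alpha_ke_k+\frac{1-\delta}{n-1}\sum_{j<k}e_j$, so it satisfies the axiom.
\end{proof}

\subsection*{Proof of Theorem \ref{th:f}}

\begin{proof}
The map $R^f$ splits each inflow into non-negative parts among its owner and the agents below her, so it is a rule. A change in $e_i$ affects no $k<i$ and affects all $k>i$ equally, so both axioms hold.

Conversely, let $R$ satisfy both axioms and put $f_k(t)=R_k(tu^k)$. By the definition of a rule, $f$ is a retention scheme; in particular, $f_j(0)=0$ for all $j$. Hence $D=R-R^f$ satisfies both axioms, $\sum_jD_j\equiv0$, and $D_k(tu^k)=0$ for all $k$ and $t$. The induction in the proof of Theorem \ref{th:main} reaches \eqref{eq:own} without scale invariance, and the right-hand side of \eqref{eq:own} is now zero by construction.
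\end{proof}

\subsection*{Proof of Theorem \ref{th:red}}

\begin{proof}
By Theorem \ref{th:f}, we may take $R=R^f$. For the first assertion it suffices to show that each additional axiom makes every $f_k$ linear, since $R$ is then scale invariant.

Balance gives $f_k(t)=\frac{t-f_k(t)}{n-k}$ for $k<n$, so $f_k(t)=\frac{t}{n-k+1}$.

Order preservation gives $R_k(t\one)\le R_1(t\one)\le t$ for all $k$, so $R(t\one)=t\one$. The first agent with $f_k(t)<t$ would receive less than $t$ at this profile, so $f_k(t)=t$ for all $k$.

Equal treatment of equal upstream total inflow implies that $g(t)=R_n(tu^j)=\frac{t-f_j(t)}{n-j}$ is the same for all $j<n$. If $n\ge3$, comparing the awards of agent $n$ at $ru^1+tu^2$ and at $(r+t)u^1$ yields $g(r)+g(t)=g(r+t)$. Being additive and non-negative, $g$ is non-decreasing and linear on the rationals, hence linear. So is each $f_j$.

Finally, let $f_k(t)=\min\{t,1\}$ for all $k<n$. Under $R^f$, a source $s$ receives $\min\{e_s,1\}$, so equal treatment of equal source inflows holds. But $R^f$ is not scale invariant, and so it is not a compromise rule.
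\end{proof}

\end{document}
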